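\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\title{Fixation of the one-dimensional Axelrod model\\ beyond the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model, each vertex of a graph carries $F$ cultural features with $q$ possible states, and neighbors copy each other at a rate proportional to the number of features on which they already agree. The one-dimensional system is conjectured to freeze in a fragmented configuration whenever $F<q$. The existing proofs rest on a count of the initial disagreements and stop at the asymptotic ratio $F/q\approx0.567$. We prove that the system freezes with a positive density of cultural domains whenever $F\le0.85\,(q-1)$, both on the integers and on long paths. We also settle the case $F=3$, $q=4$, which completes the fixation half of the conjecture for three features. The proof combines a renewal property of the frozen edges with a logarithmic bound on the number of disagreements that can reach a given edge.
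\end{abstract}

\section{Introduction}

Axelrod \cite{Ax} proposed his model to explain how distinct cultures can persist although every interaction makes two individuals more alike. The explanation is homophily: individuals with little in common rarely interact, and individuals with nothing in common do not interact at all. Each vertex $x$ of a graph $G$ has a culture
\[
X(x)=(X^1(x),\ldots,X^F(x))\in\{1,\ldots,q\}^F,\qquad F,q\ge2 .
\]
Let $d(x,y)$ be the number of features on which $x$ and $y$ disagree, and let $X^i_{y\to x}$ be the configuration obtained when $x$ copies feature $i$ from $y$. The process $X_t$ has generator
\[
\Omega f(X)=\sum_{x}\sum_{y\sim x}\ \sum_{i:\,X^i(x)\ne X^i(y)}\frac{r(d(x,y))}{2}\,\bigl[f(X^i_{y\to x})-f(X)\bigr],
\qquad r(j)=\frac1j-\frac1F .
\]
Throughout, $G$ is either $\Z$ or a path, and the variables $X_0^i(x)$ are independent and uniform. The system \emph{fixates} if almost surely each vertex is updated finitely many times. It \emph{clusters} if $P(X_t(x)\ne X_t(y))\to0$ for all $x$ and $y$. On a path, $N(t)$ denotes the number of cultural domains at time $t$, that is, of maximal intervals of vertices with the same culture.

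The simulations and mean-field analysis of Vilone, Vespignani and Castellano \cite{VVC} led to the conjecture that the one-dimensional system clusters when $F>q$ and fixates in a fragmented configuration when $F<q$. Lanchier \cite{La} proved clustering for $F=q=2$, and Lanchier and Schweinsberg \cite{LSw} extended this to $q=2$ and all $F$. In the other direction, Theorem~2 of \cite{La} shows that the expected final number of domains on a path is proportional to its length when
\begin{equation}\label{old}
F/q<(1-1/q)^{F-1}.
\end{equation}
Lanchier and Scarlatos \cite{LSc} proved fixation on $\Z$ under the same condition, and also for $(F,q)=(2,3)$. Lanchier and Moisson \cite{LM} treated two features with different numbers of states. For large parameters, \eqref{old} reads $F/q<c$, where $c=e^{-c}\approx0.567$. To our knowledge, the fixation region has not been enlarged since \cite{LSc}.

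\medskip
\textit{Fixation on the integers.} Our main result raises the slope from $0.567$ to $0.85$.

\begin{theorem}\label{thZ}
Let $G=\Z$, and assume that $F\le0.85\,(q-1)$ or that $(F,q)=(3,4)$. Then
\[
\rho:=P\bigl(X^i_t(0)\ne X^i_t(1)\text{ for all } i \text{ and all } t\ge0\bigr)>0 .
\]
Moreover, the system fixates and does not cluster.
\end{theorem}

In particular, the three-feature model fixates for every $q>3$, as conjectured. Table~\ref{tab} compares the theorem with the earlier results.

\begin{table}[ht]
\centering
\caption{Number of states from which fixation is proved or conjectured}\label{tab}
\medskip
\begin{tabular}{lccccccccc}
\hline
$F$ & 3 & 4 & 5 & 6 & 8 & 10 & 20 & 50 & 100\\
\hline
Condition \eqref{old} & 5 & 7 & 9 & 11 & 14 & 18 & 35 & 88 & 176\\
Theorem \ref{thZ} & 4 & 6 & 7 & 9 & 11 & 13 & 25 & 60 & 119\\
Conjecture & 4 & 5 & 6 & 7 & 9 & 11 & 21 & 51 & 101\\
\hline
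\end{tabular}
\end{table}

\medskip
\textit{Fragmentation on a path.} The same range of parameters is obtained in the setting of \cite{La}.

\begin{theorem}\label{thpath}
Let $G=\{0,1,\ldots,N\}$, and let $F$, $q$ and $\rho$ be as in Theorem \ref{thZ}. Then
\[
\liminf_{N\to\infty}\ N^{-1}\lim_{t\to\infty}E(N(t))\ \ge\ \rho^2\,(1-1/q)^{-F}>0 .
\]
\end{theorem}

These results fall short of the full conjecture. Apart from the pairs $(2,3)$ and $(3,4)$, fixation remains open for $0.85\,(q-1)<F<q$, and we prove nothing about clustering when $q\ge3$.

The idea behind the theorems is best described in terms of the disagreements between neighbors. These move like random walks, except on the edges that carry $F$ of them, called blockades. Condition \eqref{old} says that the initial supply of walks is too small to destroy all the blockades, even if every walk is spent on a blockade. This count ignores the collisions between moving walks. We show that, whatever the order in which they move, the walks in an interval of length $L$ hit a given end at most $F\log L$ times on average. Each hit destroys a blockade with probability about $1/q$, so a blockade exposed to two such intervals survives with probability at least about $L^{-2F/q}$. Since $L$ is in turn the inverse of the density of blockades, the density should stay positive when this exponent is less than one. This alone would only give the slope $1/2$. The gain comes from the intervals that run out of walks before their ends are destroyed. They line up into barriers which have to be crossed one blockade at a time, and this lowers the exponent.

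The random walk representation is due to Lanchier, Schweinsberg and Scarlatos \cite{La,LSw,LSc}, and the counting argument of \cite{LSc} extends a method of Bramson and Griffeath \cite{BG}. Independence of the intervals between surviving walls is a familiar tool in one-dimensional coarsening \cite{BDG}, and similar renewal arguments are used for ballistic annihilation \cite{HST}. The logarithmic number of hits is the mechanism behind the persistence exponents of \cite{DHP}. No result from these last three papers is used below.

\section{Proof of Theorem \ref{thZ}}

The blockades that have never been destroyed cut the line into independent cells, and the law of a cell solves a closed equation (Lemmas \ref{lemrenewal} and \ref{lemequation}). We then introduce a potential that bounds the number of future hits on the ends of a cell (Lemmas \ref{lempotential} and \ref{lemgluing}). The equation is applied to two functions of this potential. The first shows that short cells with small potential remain frequent at all times (Lemma \ref{lemshort}). The second turns this into a lower bound on the density of blockades (Lemma \ref{lemdensity}). What remains is an inequality on the initial distribution (Lemma \ref{leminitial}).

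Label the edges by the integers, and put a particle on an edge at level $i$ if its endpoints disagree on feature $i$. Set
\[
p=\frac1{q-1}\qquad\text{and}\qquad\omega=\Bigl(1-\frac1q\Bigr)^F .
\]
By \cite[Section 2 and Lemma 3]{LSc}, the particles form the following Markov process. Initially, each pair (edge, level) is occupied independently with probability $1-1/q$. Each particle on an edge with $j$ particles jumps at rate $r(j)$, one step left or right with equal probabilities. If it lands on a particle of the same level, the two annihilate with probability $p$ and coalesce otherwise, independently of the past of the particles.

The same description holds on a path, where a particle that jumps off an end disappears. Indeed, given the history of the particles, the cultures are uniform among those compatible with the current particles. This property is preserved because the rates depend only on the particles, and because all the culture configurations that can result from a given particle transition have the same number of preimages. That number is $1$ for a jump to an empty edge, $q-2$ for a coalescence, and $q-1$ for an annihilation or an exit. Under the uniform law, a collision is an annihilation with probability $p$.

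We construct the particle system as in \cite{Ha}, from independent rate one Poisson processes attached to the edges. Each Poisson point has independent marks, which decide whether a particle leaves the edge, which one, and in which direction. It also carries a coin which decides whether a collision would be an annihilation.

An edge with $F$ particles is a \emph{blockade}. Its particles do not move, since $r(F)=0$. An edge is \emph{intact} at time $t$ if it has been a blockade throughout $[0,t]$. Let $\rho_t$ be the probability of this event, so that $\rho_0=\omega$ and $\rho_t\downarrow\rho$.

A \emph{cell} $C$ consists of a length $|C|=L\ge1$ and a configuration of particles on the \emph{inner} edges $1,\ldots,L-1$. The edges $0$ and $L$ are its \emph{ends}. At time $t$, the intact edges cut the line into cells. Let $\mu_t$ be the law of the cell to the right of edge $0$, given that this edge is intact at time $t$. We write $\mu_t(f)$ for the mean of $f$ under $\mu_t$.

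An interval or a half-line evolves \emph{in isolation} if it uses only the Poisson processes of its inner edges and every particle that jumps onto an end is removed. A jump onto an end is \emph{fatal} if its coin indicates annihilation.

\begin{lemma}\label{lemrenewal}
Given that edge $0$ is intact at time $t$, the successive cells on both sides of it are independent with law $\mu_t$. This law is invariant under reflection, and $\mu_t(|C|)=1/\rho_t$. The length $|C|$ has exponential tails under $\mu_t$, uniformly for $t$ in bounded sets.
\end{lemma}

\begin{proof}
An initial blockade is intact at time $t$ if its two neighboring edges have no Poisson point by time $t$. These events have probability $\omega e^{-2t}$ and are independent for the edges in $3\Z$. Hence $\rho_t\ge\omega e^{-2t}$, all cells are finite, and
\[
\mu_t(|C|>n)\le\rho_t^{-1}(1-\omega e^{-2t})^{\lfloor n/3\rfloor}.
\]
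Let $\zeta_t$ be the probability that a half-line in isolation has no fatal jump by time $t$. Let $m_t(C)$ be the probability that an interval of length $|C|$ in isolation has no fatal jump by time $t$, and at time $t$ is in state $C$ with no intact inner edge.

Suppose that $e_0<\cdots<e_k$ are initial blockades. They cut the line into $k$ intervals and two half-lines. The process agrees with the isolated evolutions of these pieces until the first fatal jump in one of them, which destroys one of the $e_j$. The isolated evolutions are independent. Therefore, if $|C_j|=e_j-e_{j-1}$, the probability that $e_0,\ldots,e_k$ are consecutive intact edges at time $t$, with cells $C_1,\ldots,C_k$, equals
\begin{equation}\label{product}
\omega\,\zeta_t^2\ \prod_{j=1}^k\omega\,m_t(C_j).
\end{equation}
Taking $k=0$ gives $\rho_t=\omega\zeta_t^2$. It follows that the cells are independent with law $\mu_t=\omega\,m_t$, which is invariant under reflection. Finally, a given vertex lies in exactly one cell, so translation invariance gives $\rho_t\,\mu_t(|C|)=1$.
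\end{proof}

When an intact edge is destroyed, two cells merge. Let $C\star_iD$ be the cell of length $|C|+|D|$ obtained by placing $D$ to the right of $C$, with particles on their common end at every level except $i$.

For a probability measure $\nu$ on cells, let $\G_\nu$ be the generator of the following chain. The cell evolves in isolation, except at fatal jumps. If a fatal jump at level $i$ leaves the cell in state $C'$, then a new cell $D$ is sampled from $\nu$. The chain moves to $C'\star_iD$ if the jump was onto the right end, and to $D\star_iC'$ if it was onto the left end.

Let $J^-(C)$ and $J^+(C)$ be the total rates of jumps onto the left and right ends of $C$, and set
\[
h_t=p\,\mu_t(J^-)=p\,\mu_t(J^+).
\]

\begin{lemma}\label{lemequation}
For every function $f$ on cells such that $f(C)/|C|$ is bounded,
\[
\frac{d}{dt}\,\mu_t(f)=\mu_t(\G_{\mu_t}f)\qquad\text{and}\qquad\frac{d}{dt}\,\rho_t=-2h_t\,\rho_t .
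\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the part of $\G_{\mu_t}$ that comes from nonfatal jumps. Then
\[
\mu_t(\G_{\mu_t}f)=\mu_t(\mathcal Lf)+R^++R^--p\,\mu_t(J^+f)-p\,\mu_t(J^-f).
\]
Here $R^+$ is the sum, over the fatal jumps onto the right end, of the rate of the jump times the value of $f$ at the merged cell, averaged over two independent cells with law $\mu_t$. The term $R^-$ is defined in the same way for the left end.

The particles together with the set of intact edges form a finite-range system with bounded rates. The event that edge $0$ is intact with a given cell $C$ to its right is local, so its probability $\rho_t\mu_t(C)$ obeys the forward equation. We multiply by $f(C)$ and sum over $C$. This is justified by the exponential tails, since the total jump rate in $C$ is at most $|C|$.

Given that edge $0$ is intact, let $B$ be the cell to its left, and let $C$ and $D$ be the first two cells to its right. By Lemma \ref{lemrenewal} they are independent with law $\mu_t$, so the contributions to $\rho_t^{-1}\frac{d}{dt}[\rho_t\mu_t(f)]$ are:
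\begin{center}
\begin{tabular}{ll}
nonfatal jumps in $C$ & $\mu_t(\mathcal Lf)$,\\
fatal jumps from $B$ onto its right end & $-h_t\,\mu_t(f)$,\\
fatal jumps from $C$ onto its left end & $-p\,\mu_t(J^-f)$,\\
fatal jumps from $C$ onto its right end & $R^+-p\,\mu_t(J^+f)$,\\
fatal jumps from $D$ onto its left end & $R^--h_t\,\mu_t(f)$.
\end{tabular}
\end{center}
Their sum is $\mu_t(\G_{\mu_t}f)-2h_t\,\mu_t(f)$. Taking $f=1$ gives the equation for $\rho_t$, and the equation for $\mu_t(f)$ follows.
\end{proof}

We now define the potential. Consider one level of a cell of length $L$, with particles at $x_1<\cdots<x_n$. Put $x_{n+1}=L$ and
\[
u^-=\sum_{k=1}^n\Bigl(1-\frac{x_k}{x_{k+1}}\Bigr).
\]
The $k$th term is the probability that a simple random walk started at $x_k$ reaches the left end before the position $x_{k+1}$. Let $u^+$ be the same quantity for the mirror image of the cell. Let $V^-(C)$ and $V^+(C)$ be the sums of $u^-$ and $u^+$ over the $F$ levels, and set $V=V^-+V^+$.

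\begin{lemma}\label{lempotential}
\begin{enumerate}
\item[(a)] Removing a particle does not increase $u^-$ or $u^+$. Moreover,
\[
u^\pm\le\log\frac{2L+1}{3}\qquad\text{and}\qquad u^-+u^+\le n .
\]
\item[(b)] Let one given particle of a cell $C$ in isolation jump in a uniform direction, and let $C'$ be the resulting cell. Whatever the outcome of a possible collision, the average over the two directions of
\[
V^-(C')+\ind\{\text{the jump is onto the left end}\}
\]
is at most $V^-(C)$. The same holds for $V^+$ and the right end.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $u^-$. Removing the first particle deletes a nonnegative term. Removing another particle replaces two terms $(1-a)+(1-b)$, with $a,b\in(0,1)$, by $1-ab$, which is smaller. Thus $u^-$ is largest when all inner edges are occupied, and
\[
u^-\le\sum_{x=2}^L\frac1x\le\int_{3/2}^{L+1/2}\frac{dx}{x}=\log\frac{2L+1}{3}.
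\]
The particle at $x_k$ contributes at most $1-x_k/L$ to $u^-$ and at most $x_k/L$ to $u^+$. This completes the proof of (a).

In view of (a), we may assume in (b) that collisions are coalescences. For $k\ge2$, the terms of $u^-$ that depend on $x=x_k$ add up to
\[
2-\frac{x_{k-1}}{x}-\frac{x}{x_{k+1}},\qquad x_{k-1}\le x\le x_{k+1}.
\]
This function is concave. At both endpoints it equals $1-x_{k-1}/x_{k+1}$, the correct value once the particle has been removed. For $k=1$, the only term is $1-x/x_2$. It is linear, vanishes at $x=x_2$, and equals $1$ at $x=0$, which accounts for the indicator. In both cases (b) follows from concavity.
\end{proof}

\begin{lemma}\label{lemgluing}
For all cells $C$ and $D$ and every level $i$,
\begin{align}
V(C\star_iD)&\le V(C)+V(D)+F-1,\label{g1}\\
V^-(C\star_iD)&\le V(C)+V^-(D)+F-1,\label{g2}\\
V^-(C\star_iD)&\le V^-(C)+F\log\bigl(1+|D|/|C|\bigr).\label{g3}
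\end{align}
\end{lemma}

\begin{proof}
Write $L=|C|$, $M=|D|$ and $a=M/(L+M)$. Fix a level, let $y_1<\cdots<y_m$ be the particles of $D$ at that level, and put $y_0=0$ and $y_{m+1}=M$. If the common end is occupied at this level, then
\begin{equation}\label{glue}
u^-(C\star_iD)=u^-(C)+\sum_{k=0}^m\frac{y_{k+1}-y_k}{L+y_{k+1}} .
\end{equation}
Since $1-s\le-\log s$, the sum is at most $\log(1+M/L)$. By Lemma \ref{lempotential}(a), the resulting bound also holds at level $i$. This proves \eqref{g3}.

Since $y/(L+y)\le a$ for $y\le M$, the term $k=0$ in \eqref{glue} is at most $a$, and the other terms add up to at most $a\,u^-(D)$. At level $i$, the term $k=0$ is absent. Instead, if $C$ has particles at this level and $x_n$ is the last one, the last term of $u^-(C)$ increases by
\[
\frac{x_n}{L}-\frac{x_n}{L+y_1}=\frac{x_n}{L}\cdot\frac{y_1}{L+y_1}\le a\,u^+(C).
\]
Here we used $u^+(C)\ge x_n/L$, which follows by removing all the other particles. Summing over the levels gives
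\[
V^-(C\star_iD)\le V^-(C)+a\,\bigl(V^+(C)+V^-(D)+F-1\bigr),
\]
which implies \eqref{g2}. By symmetry,
\[
V^+(C\star_iD)\le V^+(D)+(1-a)\bigl(V^+(C)+V^-(D)+F-1\bigr).
\]
Adding the last two inequalities gives \eqref{g1}.
\end{proof}

For $\theta>0$, define
\[
z(\theta)=e^{\theta(F-1)}\bigl(1-(q-1)(1-e^{-\theta})\bigr),
\]
so that
\begin{equation}\label{balance}
1-p+p\,e^{-\theta(F-1)}z(\theta)=e^{-\theta}.
\end{equation}
This identity balances the unit of potential spent in a hit against the risk that the hit is fatal and brings in $F-1$ particles and a new cell.

\begin{lemma}\label{lemshort}
Let $\theta,s>0$ and $w(C)=\exp(-\theta V(C)-s|C|)$. If $\mu_0(w)>z(\theta)$, then $\mu_t(w)\ge\mu_0(w)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We claim that $\G_\nu w\ge0$ whenever $\nu(w)\ge z(\theta)$. Suppose that a particle of $C$ jumps onto an end, leaving the cell $C'$. By \eqref{g1} and \eqref{balance}, the mean value of $w$ after this jump of the chain $\G_\nu$ is at least
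\[
(1-p)\,w(C')+p\,e^{-\theta(F-1)}\nu(w)\,w(C')\ge e^{-\theta}w(C').
\]
Hence, for any jump, the mean value of $w$ after the jump is at least the mean of
\[
\exp\bigl(-\theta\,[V(C')+\ind\{\text{the jump is onto an end}\}]-s|C|\bigr),
\]
where $C'$ is the result of the jump in isolation. By Lemma \ref{lempotential}(b) and convexity of the exponential, the average of this quantity over the two directions is at least $w(C)$. Multiplying by the jump rate of the particle and summing over the particles proves the claim.

By Lemma \ref{lemequation}, the continuous function $t\mapsto\mu_t(w)$ is nondecreasing as long as it is at least $z(\theta)$. Since it starts above $z(\theta)$, it is nondecreasing on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{lemdensity}
We have $\rho>0$ whenever
\begin{equation}\label{criterion}
\mu_0\bigl(e^{-V/(2F)}\bigr)>z\Bigl(\frac1{2F}\Bigr).
\end{equation}
\end{lemma}

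\begin{proof}
By continuity, there are $0<\theta<1/(2F)$ and $s>0$ such that $\mu_0(w)>z(\theta)$. Choose $K$ with $e^{-sK}\le\mu_0(w)-z(\theta)$. By Lemma \ref{lemshort},
\begin{equation}\label{short}
\mu_t\bigl(e^{-\theta V}\,\ind\{|C|\le K\}\bigr)\ge\mu_t(w)-e^{-sK}\ge z(\theta)\qquad\text{for all }t\ge0 .
\end{equation}
We apply Lemma \ref{lemequation} to
\[
g(C)=|C|^{\theta F}\,e^{-\theta V^-(C)}\,\ind\{|C|>K\}.
\]
By \eqref{g3}, attaching a cell on the right does not decrease $g$:
\begin{equation}\label{right}
g(C\star_iD)\ge g(C).
\end{equation}
For a cell attached on the left, we have
\begin{equation}\label{left}
g(D\star_iC)\ge g(D)+e^{-\theta(F-1)}\,e^{-\theta V(D)}\,\ind\{|D|\le K\}\,g(C).
\end{equation}
Indeed, if $|D|>K$, the second term vanishes and \eqref{left} is \eqref{right}. If $|D|\le K$, the first term vanishes and \eqref{left} follows from \eqref{g2}.

Consider a jump of the chain $\G_{\mu_t}$ onto an end of $C$ that leaves the cell $C'$. For the right end, \eqref{right} shows that the mean value of $g$ after the jump is at least $g(C')$. For the left end, \eqref{left}, \eqref{short} and \eqref{balance} show that it is at least
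\[
(1-p)\,g(C')+p\,\bigl[\mu_t(g)+e^{-\theta(F-1)}z(\theta)\,g(C')\bigr]=e^{-\theta}g(C')+p\,\mu_t(g).
\]
Set aside the term $p\,\mu_t(g)$. As in Lemma \ref{lemshort}, convexity and Lemma \ref{lempotential}(b), now used for $V^-$ only, show that the remaining contribution of each particle to $\G_{\mu_t}g(C)$ is nonnegative. The term set aside occurs at rate $J^-(C)$. Therefore
\[
\G_{\mu_t}g\ge p\,J^-\mu_t(g)\qquad\text{and so}\qquad\frac{d}{dt}\,\mu_t(g)\ge h_t\,\mu_t(g).
\]
Since $\frac{d}{dt}\rho_t=-2h_t\rho_t$, the product $\rho_t\,\mu_t(g)^2$ is nondecreasing. On the other hand, Jensen's inequality and Lemma \ref{lemrenewal} give
\[
\mu_t(g)\le\mu_t(|C|)^{\theta F}=\rho_t^{-\theta F}.
\]
It follows that
\[
\rho_t^{\,1-2\theta F}\ge\rho_t\,\mu_t(g)^2\ge\omega\,\mu_0(g)^2\qquad\text{for all }t\ge0 .
\]
The right-hand side is positive because $|C|$ is geometric under $\mu_0$. Since $1-2\theta F>0$, this bounds $\rho_t$ away from zero.
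\end{proof}

\begin{lemma}\label{leminitial}
Inequality \eqref{criterion} holds if $F\le0.85\,(q-1)$ or $(F,q)=(3,4)$.
\end{lemma}

\begin{proof}
Let $\theta=1/(2F)$. Under $\mu_0$, the cell has length $L$ with probability $\omega(1-\omega)^{L-1}$. Given the length, its inner edges are independent, each with its initial law conditioned on not being a blockade.

Assume first that $F\le0.85\,(q-1)$. Then
\[
\omega=(1+p)^{-F}\ge e^{-Fp}\ge e^{-0.85}>0.427 .
\]
By Lemma \ref{lempotential}(a), we have $e^{-\theta V}\ge3/(2L+1)$. This bound decreases with $L$, and $L$ is stochastically decreasing in $\omega$. Hence
\[
\mu_0(e^{-\theta V})\ge\sum_{L=1}^{7}0.427\times0.573^{L-1}\times\frac{3}{2L+1}>0.682 .
\]
On the other hand,
\[
(q-1)(1-e^{-\theta})\ge\frac{F}{0.85}\,\theta\Bigl(1-\frac\theta2\Bigr)=\frac{10}{17}-\frac{5\theta}{17},
\]
from which we get
\[
z(\theta)\le e^{1/2-\theta}\cdot\frac{7}{17}\Bigl(1+\frac{5\theta}{7}\Bigr)\le\frac{7}{17}\,e^{1/2}<0.679 .
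\]

Assume now that $(F,q)=(3,4)$. Then $\theta=1/6$, $\omega=27/64$ and
\[
z(\theta)=e^{1/3}\,(3e^{-1/6}-2)<0.7529 .
\]
Let $j$ be the initial number of particles on a given edge, which is Binomial$(3,3/4)$, and set
\begin{align*}
\varphi&=E\bigl(e^{-j/6};\,j\le2\bigr)=\frac{1+9e^{-1/6}+27e^{-1/3}}{64}>0.4369,\\
\psi&=E\bigl(e^{-j/6};\,j\le2,\ \text{level $1$ is occupied}\bigr)=\frac{3e^{-1/6}+18e^{-1/3}}{64}>0.2412 .
\end{align*}
By Lemma \ref{lempotential}(a), $V$ is at most the total number $n$ of particles in the cell. So the cells of length $L$ contribute at least $\omega\varphi^{L-1}$ to $\mu_0(e^{-\theta V})$. For $L=3$ we improve this bound. A level with two particles then has $u^-+u^+=5/3$. If there are $n_2$ such levels, then $V=n-n_2/3$ and
\[
e^{-V/6}\ge e^{-n/6}\,(1+n_2/18).
\]
The term $n_2/18$ gives an additional contribution of $3\omega\psi^2/18$. Altogether,
\[
\mu_0(e^{-\theta V})\ge\frac{\omega}{1-\varphi}+\frac{\omega\psi^2}{6}>0.7492+0.0040=0.7532 .
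\]
This proves \eqref{criterion} in both cases.
\end{proof}

Lemmas \ref{lemdensity} and \ref{leminitial} show that $\rho>0$, which excludes clustering. The set of edges that are intact forever is a translation-equivariant function of independent and identically distributed variables attached to the edges. It is therefore mixing, and almost surely unbounded in both directions.

To deduce fixation, label the particles, with the convention that the jumping particle is the one removed in a coalescence. The position of a particle, stopped when it is removed, is a martingale with unit jumps. Almost surely, it is either unbounded or eventually constant. No particle can cross an edge that is intact forever, so every particle jumps finitely many times. Each update of a vertex is a jump of a particle across that vertex, and only finitely many particles lie between the two nearest edges that are intact forever. Hence each vertex is updated finitely many times, and Theorem \ref{thZ} is proved.

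\section{Proof of Theorem \ref{thpath}}

We bound the number of cultural domains from below by the number of intact edges, and compare the path with the integers through the isolated intervals of the previous section. Let $U_n$ be the probability that an interval of length $n$ in isolation, started from the initial product measure, never has a fatal jump.

\begin{lemma}\label{lemlimit}
If $\rho>0$, then $U_n\to\rho/\omega$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=\lim_{t\to\infty}\zeta_t$, so that $\rho=\omega\zeta^2$. The argument that gave \eqref{product} shows that, on $\Z$,
\[
P(\text{edges $0$ and $n$ are intact forever})=\omega^2\zeta^2\,U_n=\omega\rho\,U_n .
\]
By mixing, the left-hand side converges to $\rho^2$.
\end{proof}

Label the edges of the path by $1,\ldots,N$, and suppose that edge $x$ is initially a blockade. As long as it is intact, the two parts of the path on either side of it evolve as independent intervals in isolation, of lengths $x$ and $N+1-x$. If neither interval has a fatal jump, then edge $x$ is intact forever. Every intact edge separates two cultural domains, so
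\[
E(N(t))\ge\sum_{x=1}^N\omega\,U_x\,U_{N+1-x}\qquad\text{for all }t\ge0 .
\]
The left-hand side converges as $t\to\infty$, since the finite system is almost surely absorbed. By Theorem \ref{thZ} and Lemma \ref{lemlimit}, the right-hand side divided by $N$ converges to $\rho^2/\omega$. This proves Theorem \ref{thpath}.

\end{document}
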